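\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\uV}{\underline V}
\newcommand{\oB}{\overline B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Large deviations in a random potential: a short proof]
{A short proof of quenched large deviations for Brownian motion in a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quenched large deviation principle of Boivin and L\^e for Brownian
motion in a non-negative stationary potential with a Lorentz moment, including the expression of
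the rate function through Lyapunov exponents. The proof rests on a pointwise lower bound for the
Feynman--Kac kernel and uses no ergodic theory beyond the theorems of Wiener and Kingman.
The additional hypothesis previously made in dimensions one and two is removed. The hypothesis
on the principal eigenvalue is needed only for the expression of the rate function.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Z_s;s\ge0)$ be a Brownian motion in $\R^d$, $d\geq 1$. When it starts from $x$, its law and
expectation are written $P_x$ and $E_x$. The medium is a probability space
$(\Omega,\mathcal F,\PP)$ with a jointly measurable, measure preserving and ergodic action
$(\tau_x;x\in\R^d)$. A random variable $V_0:\Omega\to[0,\infty)$ defines the non-negative
stationary ergodic potential
\[
V(x,\omega):=V_0(\tau_x\omega),
\]
and we put $\uV:=\inf_\Omega V_0$. The \emph{quenched path measures} and their normalizing
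constants are
\[
Q_{t,\omega}:=\frac1{S_{t,\omega}}\,e^{-\int_0^tV(Z_s,\omega)ds}\,P_0,
\qquad
S_{t,\omega}:=E_0\Big[e^{-\int_0^tV(Z_s,\omega)ds}\Big].
\]

A large deviation principle (LDP) for $Z_t/t$ under $Q_{t,\omega}$ was obtained by Sznitman
\cite{Szn94} for Poissonian potentials, and by Armstrong and Tran \cite{AT} for stationary
potentials with some regularity. Boivin and L\^e \cite{BL} proved it for potentials which are
merely measurable. Our purpose is to give a simpler proof of their theorem. Its statement
involves three notions.

A random variable $X\ge0$, with non-increasing rearrangement $X^*$, is in the \emph{Lorentz space}
$L_\PP(d,1)$ if
\begin{equation}\label{lorentz}
\int_0^1X^*(u)\,u^{1/d-1}du=d\int_0^\infty\PP(X>s)^{1/d}ds<\infty .
\end{equation}
The two expressions agree by Fubini's theorem, and they are at least $\EE X$.

The \emph{principal eigenvalue} of $-\frac12\Delta+V$ is
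\[
\lambda_V:=\inf\big\{\cE(\varphi);\ \varphi\in C_c^\infty(\R^d),\ \|\varphi\|_2=1\big\},
\qquad
\cE(\varphi):=\int_{\R^d}\Big(\tfrac12|\nabla\varphi|^2+V\varphi^2\Big)dx .
\]

Finally, let $H(y)$ be the entrance time of $Z$ in the closed unit ball centered at $y$. For
$\lambda\ge-\uV$, the \emph{Lyapunov exponent} $\alpha_\lambda$ is defined by
\begin{equation}\label{lyap}
\begin{aligned}
e_\lambda(x,y)&:=E_x\Big[e^{-\int_0^{H(y)}(\lambda+V)(Z_s)ds},\ H(y)<\infty\Big],\\
\alpha_\lambda(x)&:=\lim_{t\to\infty}-\frac1t\log e_\lambda(0,tx).
\end{aligned}
\end{equation}
We prove below that this limit exists a.s.\ and is deterministic.

\begin{theorem}\label{LDP}
Suppose that the non-negative stationary ergodic potential $V$ satisfies
\begin{equation}\label{moment}
\sup_{|x|<1}V(x,\cdot)\in L_\PP(d,1).
\end{equation}
There exists a deterministic function $I:\R^d\to[0,\infty)$, convex, continuous and with compact
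level sets, such that $\PP$-a.s., for every closed set $A$ and every open set $\mathcal O$ of $\R^d$,
\begin{align}
\limsup_{t\to\infty}\frac1t\log Q_{t,\omega}(Z_t\in tA)&\le-\inf_AI,\label{upper}\\
\liminf_{t\to\infty}\frac1t\log Q_{t,\omega}(Z_t\in t\mathcal O)&\ge-\inf_{\mathcal O}I.\label{lower}
\end{align}
If moreover $\lambda_V=\uV$, then
\begin{equation}\label{rate}
I(x)=\sup_{\lambda\ge-\uV}\big(\alpha_\lambda(x)-\lambda\big)-\uV,\qquad x\in\R^d .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{BL}. There, $\lambda_V=\uV$ is assumed throughout, and a further
condition, recalled in section \ref{examples}, is imposed when $d\le2$.

The proof in \cite{BL} follows Sznitman's method, which has also been applied to random walks
\cite{Zer,Mou}. It starts from hitting times and recovers the behavior at a fixed time afterwards.
The upper estimate uses Bj\"orklund's shape theorem \cite{Bjo}, bounds on the Green function and a
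minimax argument. The lower estimate uses the maximal inequality for cocycles \cite{BD},
Sznitman's lemma on crossings of prescribed duration \cite[Lemma 5.4.3]{Szn98}, a search for a
region where the path can wait, and a discussion of the one-sided derivatives of
$\lambda\mapsto\alpha_\lambda$. None of these is used here.

We work at a fixed time from the start. For random walks this is the approach of Varadhan
\cite{Var} and of Rassoul-Agha and Sepp\"al\"ainen \cite{RS}. Its difficulty, for an unbounded
potential, is to join nearby points at a small cost, uniformly in their position. In \cite{RS} and
\cite{JNR} this is ensured by a hypothesis on sums along straight segments, which for $d\ge2$ is
checked from boundedness or from mixing. Lemma \ref{connect} below gives the required bound from
\eqref{moment} alone. Its proof combines two known devices. One is the averaging over broken lines
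of \cite{Boi,BD,BL}. The other is the passage from a Lorentz condition to an Orlicz condition,
used for Sobolev functions by Kauhanen, Koskela and Mal\'y \cite{KKM}; see also \cite{CT}. Together
they control all pairs of points by one ordinary ergodic average.

Formula \eqref{rate} then comes from a supporting hyperplane of the rate function. The underlying
convex duality is familiar from homogenization \cite{AT}. For uniformly elliptic random walks in
random environment, the analogous formula is deduced from the LDP in \cite[Lemma 6.3]{RRSW}.

Section \ref{results} states the intermediate results and section \ref{proofs} contains all the
proofs. Section \ref{examples} gives two examples outside the hypotheses of \cite{BL}.

\textbf{Notations.}
$B(x,r)$ is the open Euclidean ball, $B(x):=B(x,1)$, $\oB(x)$ is its closure and $\kappa$ its
volume. We write $\lambda_d$ for the lowest Dirichlet eigenvalue of $-\frac12\Delta$ in $B(0)$, and
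$g_t(x):=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. The positive constants $c,C$ depend only on $d$. The
variable $\omega$ is usually omitted. Extrema over balls of jointly measurable functions are
measurable for the completion of $\mathcal F$, and are treated as random variables.

We use the following two ergodic theorems; see \cite[sections 6.2 and 1.5]{Kre}.

\emph{Wiener.} If $F\in L^1(\PP)$, then
$r^{-d}\int_{B(0,r)}F(\tau_z\omega)dz\to\kappa\,\EE F$ a.s.\ as $r\to\infty$.

\emph{Kingman.} If $\tau$ preserves $\PP$, and $X_n\ge0$ are integrable with
$X_{n+m}\le X_n+X_m\circ\tau^n$, then $X_n/n$ converges a.s.\ and in $L^1(\PP)$.

\section{Main Results}\label{results}

Condition \eqref{moment} is assumed from now on. Put
\[
f(x):=\sup_{B(x)}V .
\]
Since $f(0)$ is integrable, so is the supremum of $V$ over any ball. We discard the invariant null
set on which $V$ is not locally bounded.

Let $\beta$ be a Brownian bridge from $0$ to $0$ of duration $t$. The \emph{Feynman--Kac kernel} is
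\begin{equation}\label{kernel}
p_t(x,y):=g_t(y-x)\,E\Big[\exp\Big(-\int_0^tV\big(x+\tfrac st(y-x)+\beta_s\big)ds\Big)\Big]
\le g_t(y-x).
\end{equation}
We recall its basic properties, valid for any locally bounded Borel function $V\ge0$
\cite[chapter 1]{Szn98}. The function $p_t(x,\cdot)$ is the density of
$E_x[e^{-\int_0^tV(Z_s)ds},Z_t\in\cdot\,]$. The Chapman--Kolmogorov equation
$p_{t+s}(x,y)=\int p_t(x,z)p_s(z,y)dz$ holds for all $x,y$. And $p_t$ is the kernel of
$e^{-t\cH}$, where $\cH$ is the self-adjoint operator on $L^2(\R^d)$ given by the closure of the form
$\cE$. The bottom of the spectrum of $\cH$ is $\lambda_V$.

\begin{theorem}[Asymptotics of the kernel]\label{thmkernel}
There is a deterministic convex continuous function $L:\R^d\to[0,\infty)$ such that $\PP$-a.s.,
uniformly for $v$ in compact sets,
\begin{equation}\label{limitkernel}
\lim_{t\to\infty}-\frac1t\log p_t(0,tv)=L(v).
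\end{equation}
Moreover $L(v)\ge|v|^2/2$, and $\min L=L(0)=\lambda_V$ a.s.
\end{theorem}

The rate function of Theorem \ref{LDP} will be
\[
I:=L-\lambda_V .
\]
By Theorem \ref{thmkernel}, it is deterministic, non-negative, convex and continuous, and its level
sets are compact. The next theorem is needed only for \eqref{rate}.

\begin{theorem}[Lyapunov exponents]\label{thmlyap}
Let $\lambda\ge-\uV$. Then $\PP$-a.s.\ the limit in \eqref{lyap} exists for all $x\in\R^d$. It is
deterministic, and $\alpha_\lambda\le\lambda+L$.
\end{theorem}

Both theorems follow from three lemmas. The first is the only place where more than the
integrability of $f(0)$ is used.

\begin{lemma}\label{riesz}
$\PP$-a.s., for every $\eps>0$ there is $K=K(\eps,\omega)<\infty$ such that
\[
R_t(x):=\int_{B(x,t)}\frac{f(z)}{|z-x|^{d-1}}\,dz\le Kt+\eps|x|
\qquad\text{for all }x\in\R^d,\ t\ge1 .
\]
\end{lemma}

\begin{lemma}\label{connect}
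$\PP$-a.s., for every $\eps>0$ there is $K=K(\eps,\omega)<\infty$ such that
\[
p_t(x,y)\ge e^{-Kt-\eps|x|}\qquad\text{for all }x,y\in\R^d,\ t\ge\max(1,|x-y|).
\]
\end{lemma}

A family of random variables $h_t(x,y)\ge0$, indexed by $t>0$ and $x,y\in\R^d$, will be called a
\emph{cost} if
\begin{itemize}
\item[(a)] $h_t(x,y,\tau_z\omega)=h_t(x+z,y+z,\omega)$;
\item[(b)] $h_{t+s}(x,z)\le h_t(x,y)+h_s(y,z)$;
\item[(c)] $v\mapsto\EE h_1(0,v)$ is bounded on bounded sets;
\item[(d)] $\PP$-a.s., for every $\eps>0$ there is $K=K(\eps,\omega)<\infty$ such that
$h_t(x,y)\le Kt+\eps|x|$ whenever $t\ge|x-y|+2$.
\end{itemize}

\begin{lemma}\label{cost}
For every cost $h$ there is a deterministic convex continuous function $\Lambda:\R^d\to[0,\infty)$
such that $\PP$-a.s., for all $v\in\R^d$,
\[
\frac1t\,h_t(0,y)\to\Lambda(v)\qquad\text{as }t\to\infty\text{ and }y/t\to v .
\]
\end{lemma}

\section{Proofs}\label{proofs}

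\textbf{Proof of Lemma \ref{riesz}.}
Note that $\int_{B(x,t)}|z-x|^{1-d}dz=d\kappa t$. This proves the lemma if $f(0)$ is essentially
bounded. Otherwise $\rho(s):=\PP(f(0)>s)^{1/d}$ is positive for all $s$. For integers $m\ge1$, let
\[
F_m(z):=\int_m^\infty\one_{\{f(z)>s\}}\,\rho(s)^{1-d}ds,
\qquad
\eta_m:=\EE F_m(0)=\int_m^\infty\rho(s)ds>0 .
\]
By \eqref{lorentz} and \eqref{moment}, $\eta_m$ is finite and tends to $0$.

Let $r\ge|x|+t$. According to whether $|z-x|<r\rho(s)$ or not,
\[
\one_{\{f(z)>s\}}|z-x|^{1-d}\le
\one_{\{|z-x|<r\rho(s)\}}|z-x|^{1-d}+\one_{\{f(z)>s\}}\big(r\rho(s)\big)^{1-d}.
\]
Integrate over $s>m$ and over $z\in B(x,t)\subset B(0,r)$. Since
$f\le m+\int_m^\infty\one_{\{f>s\}}ds$, we get
\[
R_t(x)\le d\kappa\,mt+d\kappa\,\eta_mr+r^{1-d}\int_{B(0,r)}F_m(z)dz .
\]
The last term does not involve $x$. By Wiener's theorem, a.s.\ for every $m$ there is
$r_m(\omega)>0$ such that this term is at most $2\kappa\eta_mr$ for all $r\ge r_m$. Choose $m$ with
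$(d+2)\kappa\eta_m\le\eps$, and take $r=|x|+t+r_m$. Then for $t\ge1$,
\[
R_t(x)\le(d\kappa m+\eps+\eps r_m)\,t+\eps|x| ,
\]
as required. \qed

\textbf{Proof of Lemma \ref{connect}.}
The number $g_t(0)P(\sup_{s\le t}|\beta_s|<1)$ is the Dirichlet heat kernel of $B(0)$ evaluated at
$(0,0)$. The terms of its eigenfunction expansion are non-negative, and the first one is
$ce^{-\lambda_dt}$. Restricting the expectation in \eqref{kernel} to $\{\sup_{s\le t}|\beta_s|<1\}$
therefore gives, for all $t>0$,
\begin{equation}\label{tube}
p_t(x,y)\ge c\exp\Big(-\lambda_dt-\frac{|x-y|^2}{2t}-tJ(x,y)\Big),
\end{equation}
where $J(x,y)=J(y,x):=\int_0^1f(x+u(y-x))du$.

Now let $t\ge\max(1,|x-y|)$, and let $U$ be a ball of radius $t$ whose center is at distance $3t$
from $x$. If $w\in\{x,y\}$ and $z\in U$, then $t\le|z-w|\le5t$, so that
\[
tJ(w,z)\le|z-w|\,J(w,z)\le\int_0^{5t}f\Big(w+u\frac{z-w}{|z-w|}\Big)du .
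\]
In polar coordinates around $w$, the integral of the right-hand side over $z\in B(w,5t)$ equals
$d^{-1}(5t)^dR_{5t}(w)$. Hence the average of $tJ(w,\cdot)$ over $U$ is at most $CR_{5t}(w)$. By
\eqref{tube} and Jensen's inequality,
\begin{align*}
p_t(x,y)&\ge\int_Up_{t/2}(x,z)\,p_{t/2}(z,y)\,dz\\
&\ge c^2\kappa t^d\exp\big(-(\lambda_d+50)t-CR_{5t}(x)-CR_{5t}(y)\big).
\end{align*}
Apply Lemma \ref{riesz} with $\eps/(2C)$, and use $t\ge1$ and $|y|\le|x|+t$. \qed

\textbf{Proof of Lemma \ref{cost}.}
Fix $v\in\R^d$. By (a), (b), (c) and Kingman's theorem for $\tau_v$, the sequence $h_n(0,nv)/n$
converges a.s.\ and in $L^1$ to a random variable $\Lambda(v)$. For $z\in\R^d$,
\[
h_{n+2}\big(z,z+(n+2)v\big)\le h_1(z,0)+h_n(0,nv)+h_1(nv,nv+z+2v).
\]
The law of the last term does not depend on $n$. Dividing by $n$ and taking limits in probability,
we get $\Lambda(v)\circ\tau_z\le\Lambda(v)$ a.s. The two sides have the same mean, so they are
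a.s.\ equal. By ergodicity, $\Lambda(v)$ is deterministic.

By (a) and (b),
\[
\EE h_{2n}(0,nv+nw)\le\EE h_n(0,nv)+\EE h_n(0,nw),
\]
so $2\Lambda(\frac{v+w}2)\le\Lambda(v)+\Lambda(w)$. Also $0\le\Lambda(v)\le\EE h_1(0,v)$. Being midpoint
convex and locally bounded, $\Lambda$ is convex and continuous.

Fix $\omega$ for which (d) holds and $h_n(0,nw)/n\to\Lambda(w)$ for all $w\in\Q^d$. Let $v\in\R^d$,
$t\to\infty$ and $y/t\to v$. Given $\eps>0$ and $0<\delta<1$, put
$n_\pm:=\lfloor(1\pm\delta)t\rfloor$ and choose $v_\pm\in\Q^d$ with
$|(1\pm\delta)v_\pm-v|<\delta$. Eventually $|n_\pm-t|\ge|n_\pm v_\pm-y|+2$, and then by (b) and (d),
\begin{align*}
h_{n_+}(0,n_+v_+)&\le h_t(0,y)+K(n_+-t)+\eps|y|,\\
h_t(0,y)&\le h_{n_-}(0,n_-v_-)+K(t-n_-)+\eps|n_-v_-| .
\end{align*}
Thus every limit point of $h_t(0,y)/t$ lies between
\[
(1+\delta)\Lambda(v_+)-K\delta-\eps|v|
\quad\text{and}\quad
(1-\delta)\Lambda(v_-)+K\delta+\eps(|v|+\delta).
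\]
Let $\delta\to0$, so that $v_\pm\to v$, and then let $\eps\to0$. \qed

\textbf{Proof of Theorem \ref{thmkernel}.}
Define
\[
k_t(x,y):=-\log\Big(\kappa\inf_{\oB(x)\times\oB(y)}p_t\Big).
\]
This is a cost. It is non-negative because $\int p_t(x,z)dz\le1$, and (a) is clear. For (b),
restrict the Chapman--Kolmogorov integral to $B(y)$. By \eqref{tube},
$k_1(0,v)\le C+(|v|+2)^2+\sup_{B(0,|v|+2)}V$, which gives (c). Lemma \ref{connect} gives (d).

Let $L$ be the function associated with $k$ by Lemma \ref{cost}. Fix $\omega$ for which the
conclusions of Lemmas \ref{connect} and \ref{cost} hold, and let $t\to\infty$, $y/t\to v$. As $L$ is
continuous, \eqref{limitkernel} will hold locally uniformly once we show that
$\frac1t\log p_t(0,y)\to-L(v)$. Since $\kappa p_t(0,y)\ge e^{-k_t(0,y)}$, the lower limit is at least
$-L(v)$.

For the upper limit, put $r:=t^{2/3}$, $T:=r+1$ and
\[
M_t(y):=\int_{B(0,r)}\int_{B(y,r)}p_t(z,w)\,dw\,dz .
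\]
For $x'\in\oB(0)$ and $y'\in\oB(y)$, Lemma \ref{connect} gives
\[
p_{t+2T}(x',y')=\iint p_T(x',z)\,p_t(z,w)\,p_T(w,y')\,dw\,dz\ge e^{-2KT-\eps(|y|+T)}M_t(y).
\]
Hence $\log(\kappa M_t(y))\le-k_{t+2T}(0,y)+2KT+\eps(|y|+T)$. Since $T=o(t)$ and $\eps$ is arbitrary,
\begin{equation}\label{mass}
\limsup\frac1t\log M_t(y)\le-L(v).
\end{equation}
For $t\ge1$ we have $g_1\le1$ and $p_t\le1$, so
\[
p_{t+2}(0,y)\le\iint g_1(z)\,p_t(z,w)\,g_1(y-w)\,dw\,dz\le M_t(y)+2P_0(|Z_1|\ge r).
\]
The last term is at most $C\exp(-t^{4/3}/4)$. With \eqref{mass}, this proves \eqref{limitkernel}.

The bound $L(v)\ge|v|^2/2$ follows from \eqref{kernel}. Next,
\[
\kappa e^{-k_t(0,y)}\le\langle\one_{B(0)},e^{-t\cH}\one_{B(y)}\rangle\le\kappa e^{-\lambda_Vt},
\]
so $L\ge\lambda_V$. Conversely, let $\varphi\in C_c^\infty(\R^d)$ with $\|\varphi\|_2=1$. Its spectral
measure for $\cH$ is a probability measure with mean $\cE(\varphi)$. As soon as $B(0,t^{2/3})$
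contains the support of $\varphi$, Jensen's inequality gives
\[
e^{-t\cE(\varphi)}\le\langle\varphi,e^{-t\cH}\varphi\rangle\le\|\varphi\|_\infty^2M_t(0).
\]
By \eqref{mass}, $L(0)\le\cE(\varphi)$. Therefore $L(0)\le\lambda_V$. \qed

\textbf{Proof of Theorem \ref{thmlyap}.}
Let $\sigma$ be a stopping time. The first visit to $\oB(y)$ from time $\sigma$ on does not precede
$H(y)$, and $\lambda+V\ge0$. So by the strong Markov property,
\begin{equation}\label{markov}
e_\lambda(x,y)\ge E_x\Big[e^{-\int_0^\sigma(\lambda+V)(Z_s)ds}\,e_\lambda(Z_\sigma,y),\ \sigma<\infty\Big],
\end{equation}
with equality if $\sigma\le H(y)$. As in \cite[section 5.2]{Szn98}, consider
$D(x,y):=-\log\inf_{\oB(x)}e_\lambda(\cdot,y)\ge0$.

Taking for $\sigma$ the entrance time in an intermediate unit ball shows that $D$ satisfies the
triangle inequality. Taking $\sigma=t$, and using $e_\lambda(\cdot,y)=1$ on $\oB(y)$, shows that
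\[
D(x,y)\le\lambda t+k_t(x,y)\qquad\text{for all }t>0.
\]
Thus $h_t:=D$ is a cost. By Lemma \ref{cost}, a.s.\ for all $x$, $D(0,tx)/t$ converges to a
deterministic limit, which is at most $\lambda+L(x)$.

It remains to remove the infimum over $\oB(0)$. Let $|y|>2$. The case of equality in
\eqref{markov}, for the exit time of $B(0,u)$ with $u<1$, shows that $e_\lambda(0,y)$ is at most the
average of $e_\lambda(\cdot,y)$ over the sphere of radius $u$. It is therefore at most the average
over $B(0)$. Then \eqref{markov} with $\sigma=1$ gives
\[
e_\lambda(0,y)\ge e^{-D(0,y)}\ge e^{-\lambda-k_1(0,0)}\,\frac1\kappa\int_{B(0)}e_\lambda(z,y)dz
\ge e^{-\lambda-k_1(0,0)}e_\lambda(0,y).
\]
This proves the theorem for $x\ne0$. For $x=0$, both $D(0,0)$ and $\log e_\lambda(0,0)$ vanish. \qed

\subsection{Proof of the upper estimate \eqref{upper}}

Fix $\omega$ for which the conclusions of Theorem \ref{thmkernel} hold. For a Borel set $A$ and
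$q\in\R^d$, let
\[
W_t(q,A):=E_0\Big[e^{q\cdot Z_t-\int_0^tV(Z_s)ds},\ Z_t\in tA\Big]
=t^d\int_Ae^{tq\cdot v}p_t(0,tv)\,dv .
\]
Then $S_{t,\omega}=W_t(0,\R^d)$ and $Q_{t,\omega}(Z_t\in tA)=W_t(0,A)/S_{t,\omega}$.

Let $R\ge4|q|$ and $t\ge1$. On $\{|v|\le R\}$, apply \eqref{limitkernel}. On $\{|v|>R\}$, the
integrand is at most $e^{-t|v|^2/4}$ by \eqref{kernel}. Letting $t\to\infty$ and then $R\to\infty$,
we obtain
\begin{equation}\label{tilt}
\limsup_{t\to\infty}\frac1t\log W_t(q,A)\le\sup_{v\in A}\big(q\cdot v-L(v)\big).
\end{equation}
In particular $S_{t,\omega}\le e^{-\lambda_Vt+o(t)}$. On the other hand,
$S_{t,\omega}\ge\int_{B(0)}p_t(0,y)dy=e^{-L(0)t+o(t)}$ by \eqref{limitkernel}. So
\begin{equation}\label{survival}
\lim_{t\to\infty}\frac1t\log S_{t,\omega}=-\lambda_V .
\end{equation}
Estimate \eqref{upper} follows from \eqref{survival} and from \eqref{tilt} with $q=0$. \qed

\subsection{Proof of the lower estimate \eqref{lower}}

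Keep the same $\omega$. Let $v\in\mathcal O$, and let $\delta>0$ be such that
$B(v,\delta)\subset\mathcal O$. By \eqref{limitkernel},
\[
\liminf_{t\to\infty}\frac1t\log W_t(0,\mathcal O)\ge-\sup_{B(v,\delta)}L .
\]
Let $\delta\to0$, take the supremum over $v\in\mathcal O$ and use \eqref{survival}. \qed

\subsection{Proof of the formula \eqref{rate}}\label{formula}

Assume that $\lambda_V=\uV$ and fix $x\in\R^d$. We must show that
\begin{equation}\label{dual}
\sup_{\lambda\ge-\uV}\big(\alpha_\lambda(x)-\lambda\big)=L(x).
\end{equation}
The inequality $\le$ is part of Theorem \ref{thmlyap}. Since $L$ is convex and finite, there are
$q\in\R^d$ and $\mu\in\R$ such that
\begin{equation}\label{support}
q\cdot v-L(v)\le\mu\quad\text{for all }v\in\R^d,\text{ with equality at }v=x .
\end{equation}
Taking $v=0$ gives $\mu\ge-\lambda_V=-\uV$. This is the only use of the hypothesis
$\lambda_V=\uV$ in the proof of \eqref{dual}.

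Let $\lambda>\mu$, fix $\omega$ for which \eqref{tilt} and \eqref{lyap} hold, and put
\[
Y_t:=\exp\Big(q\cdot Z_t-\int_0^t(\lambda+V)(Z_s)ds\Big).
\]
Each $E_0Y_n$ is finite, and $E_0Y_n\le e^{-(\lambda-\mu)n+o(n)}$ by \eqref{tilt} and
\eqref{support}. As $\lambda+V\ge0$, we have $Y_{n+s}\le Y_ne^{q\cdot(Z_{n+s}-Z_n)}$. By independence
of the increments,
\[
N:=E_0\Big[\sup_{t\ge0}Y_t\Big]\le E_0\Big[\sup_{s\le1}e^{q\cdot Z_s}\Big]\sum_{n\ge0}E_0Y_n<\infty .
\]
On $\{H(y)<\infty\}$ we have $q\cdot Z_{H(y)}\ge q\cdot y-|q|$. Evaluating $Y$ at time $H(y)$ gives
\[
e_\lambda(0,y)\le Ne^{|q|-q\cdot y},\qquad y\in\R^d .
\]
Therefore $\alpha_\lambda(x)\ge q\cdot x=L(x)+\mu$. Let $\lambda\downarrow\mu$ to obtain \eqref{dual}.
The proof of Theorem \ref{LDP} is complete. \qed

\textbf{Remark.}
The condition $\lambda_V=\uV$ is also necessary for \eqref{rate}. Indeed, since $L(v)\ge|v|^2/2$,
the supremum $\mu:=\sup_v(q\cdot v-L(v))$ is attained at some $x$, and $\mu\ge-\uV$ when $|q|$ is
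large. The argument above then proves \eqref{dual} at this $x$, whatever the value of $\lambda_V$.
So the right-hand side of \eqref{rate} equals $I(x)+\lambda_V-\uV$ there.

\section{Examples}\label{examples}

Theorem \ref{LDP} applies to all the potentials treated in \cite[section 4]{BL}. Each of the
following examples fails one of the hypotheses of \cite[Theorem 1.1]{BL}.

\subsection{A potential with long gaps}

For $d\le2$, it is required in \cite{BL} that for some $\eps,\rho>0$ and some random point $u$ with
$\EE|u|^d<\infty$, the set $\{V>\eps\}\cap B(u,\rho)$ a.s.\ has measure greater than $\eps$.

Let $d=1$. Consider the stationary alternating renewal process in which $V=1$ on intervals of length
one, and $V=0$ on the gaps between them. The gap lengths are independent copies of a positive
variable $\xi$ with $\EE\xi<\infty=\EE\xi^2$. The distance from the origin to $\{V>0\}$ has mean
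$\EE\xi^2/(4+4\EE\xi)=\infty$, so the requirement fails. However, $V$ is bounded and ergodic, and
$\lambda_V=\uV=0$ because there are arbitrarily long gaps. Hence \eqref{upper}, \eqref{lower} and
\eqref{rate} all hold.

\subsection{Periodic potentials}

Let $V$ be a continuous, non-constant, non-negative $\Z^d$-periodic function, shifted by a uniform
point of the unit cube. Splitting $\cE$ over unit cubes shows that $\lambda_V-\uV$ is at least the
lowest Neumann eigenvalue of $-\frac12\Delta+V-\uV$ in a cube, which is positive. In this classical
case the LDP holds with rate function $L-\lambda_V$, while \eqref{rate} fails by the remark in
section \ref{formula}.

\end{document}
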